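\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\BB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\kk}{\kappa}
\newcommand{\bk}{\bar\kappa}
\newcommand{\jk}{\langle\kappa\rangle}
\newcommand{\ex}{\mathbf e_x}
\newcommand{\ey}{\mathbf e_y}
\newcommand{\ez}{\mathbf e_z}
\newcommand{\nv}{\mathbf n}
\newcommand{\tv}{\mathbf t}
\newcommand{\tl}{\tilde v}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}
\newcommand{\pf}[1]{\noindent{\sc Proof of #1.}}

\begin{document}

\title{Exactly periodic twinning in three-dimensional linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

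\begin{abstract}
We study a plate of martensite of thickness $L$, bonded to an elastic half-space of
relative stiffness $\beta$, in three-dimensional geometrically linear elasticity with
interfacial energy $\e$ per unit area. The displacement is a vector field, all moduli are
finite, and the variants may occupy arbitrary sets of finite perimeter. Two orientations of
the twin planes are possible, both perpendicular to the plate. Let $\beta$ be small and
$\e\le L$. We prove that if $\beta^3L/\e$ is below a constant then, on every sufficiently
large torus, each minimizer consists of flat, equally spaced twins with one of the two
orientations, and we compute the minimal energy. The condition is optimal up to the value
of the constant. The same minimizers are found for a film with all three variants of the
cubic-to-tetragonal transformation under tensile misfit. For such interfaces, exact
periodicity was previously known for the scalar two-dimensional model of Kohn and M\"uller,
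by a theorem of Giuliani and M\"uller.
\end{abstract}

\section{Introduction}

A crystal that undergoes a martensitic transformation while attached to an untransformed
body often splits into fine, parallel and evenly spaced twins. The accepted explanation is a
competition between two energies: fine twins leave little strain in the neighboring material,
while every twin boundary costs surface energy. In the physics literature one assumes a
periodic array of flat twins and optimizes its period, which gives a spacing proportional to
the square root of the thickness \cite{Ro,Kh,HBK,PGSS,RPS}. Whether this array is a ground
state is a different question. Kohn and M\"uller \cite{KM92,KM94} showed, in a scalar
two-dimensional model, that it can be beaten by branched patterns, and they conjectured that
it is optimal if the austenite is soft enough. Conti \cite{C06} established the corresponding
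scaling law, and Giuliani and M\"uller \cite{GM} proved the conjecture for that model by
combining reflection positivity \cite{GLL} with a localization argument.

The scalar model contains part of the answer by construction. The displacement has one
component, nothing depends on the third coordinate, the orientation of the twins is chosen in
advance, and the martensite is infinitely stiff in one shear mode. For vectorial models the
known results determine the minimal energy up to constant factors
\cite{CO,CC,CDMZ,CM}; we know of no case in which a finely twinned minimizer has been
identified. In the meantime, stripe formation in several dimensions has been proved for
scalar order parameters with translation invariant pair interactions, on the lattice
\cite{GS}, in the continuum near a critical coupling \cite{GR,DR19,DR24}, and recently for the
Ohta--Kawasaki and Yukawa energies \cite{R1,R2}. These results do not apply to an elastic
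plate, where the spacing is selected by a boundary effect, the interaction depends on the
depth, and flat stripes compete with branching.

In this paper we prove that periodic twins are the exact ground states of the
three-dimensional elastic energy, for the geometry in which the twin planes are perpendicular
to the plate. The orientation is selected spontaneously, and the result covers the whole
laminar regime up to a constant factor. There are two new ingredients. The first is a
reduction to two-dimensional sections, which lie at $45^\circ$ to both families of twin planes
and therefore do not require a choice between them. The second is an inequality that compares
the patterns at two different depths. For the one-dimensional problem we use the comparison
kernel of Reggiani \cite{R1}. Slicing is a standard tool for stripe problems
\cite{GR,DR19}, and the idea of paying for a linear gain with elastic energy and additional
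interfaces comes from \cite{KM92,GM}.

\section{Definition of the model and main results}

Let $\T=\R/h\Z$. The austenite, or substrate, occupies $\Omega_A=(-\infty,0)\times\T^2$ and the
martensite occupies $\Omega_M=(0,L)\times\T^2$; the coordinates are $(x,y,z)$. The two variants
have stress-free strains $\pm P$, where
$$P=\tfrac12(\ey\otimes\ez+\ez\otimes\ey).$$
They can meet without stress across planes with normal $\ey$ or $\ez$. This is the situation
for a tetragonal-to-orthorhombic transformation with four-fold axis $\ex$ \cite{HBK}, and for
the two in-plane variants of a tetragonal film on a $(001)$ substrate \cite{RPS}.

A configuration consists of a displacement $u$, which belongs to $H^1((-R,L)\times\T^2;\R^3)$
for all $R>0$, and a phase function $\chi\in BV(\Omega_M;\{\pm1\})$. Its energy is
\begin{equation}\label{E}
\EE(u,\chi)=\beta\int_{\Omega_A}W_A(e(u))+\int_{\Omega_M}W_M(e(u)-\chi P)
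+\e\int_{J_\chi}\gamma(\nu)\,d\mathcal H^2 .
\end{equation}
Here $\beta,\e>0$, $e(u)=\frac12(\nabla u+\nabla u^T)$, and $J_\chi$ is the jump set of $\chi$, with
normal $\nu$. The elastic energy densities are
\begin{equation}\label{W}
\begin{aligned}
W_M(e)&=|2e_{yz}|^2+|2e_{xy}|^2+|2e_{xz}|^2+Q_M(e_{xx},e_{yy},e_{zz}),\\
W_A(e)&=\mu|2e_{yz}|^2+\mu^{-1}\big(|2e_{xy}|^2+|2e_{xz}|^2\big)+Q_A(e_{xx},e_{yy},e_{zz}),
\end{aligned}
\end{equation}
with $\mu>0$ and arbitrary positive definite quadratic forms $Q_M,Q_A$. The surface tension
$\gamma$ is the Euclidean norm or, more generally, any norm such that
\begin{equation}\label{gamma}
\gamma(\ey)=\gamma(\ez)=1,\qquad \gamma(\nu)\ge\max\{|\nu_y|,|\nu_z|\}.
\end{equation}
After a rescaling of $x$, $u_x$ and the energy, every pair of elasticity tensors with
tetragonal symmetry $4/mmm$ about $\ex$, and with the twin planes as mirror planes, takes the
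form (\ref{W}). Isotropic and cubic materials are included.

If $u=U(x,y)\ez$ and $\chi=\chi(x,y)$, the elastic part of (\ref{E}) is $h$ times
\begin{equation}\label{anti}
\beta\int_{(-\infty,0)\times\T}\big(\mu U_y^2+\mu^{-1}U_x^2\big)
+\int_{(0,L)\times\T}\big(U_x^2+(U_y-\chi)^2\big).
\end{equation}
The model of \cite{KM92,GM} arises, up to the normalization of $\beta$, if one also imposes
$U_y=\chi$ and counts interfaces by their projection on the $x$ axis. As we recall in Section
\ref{s1}, a laminate with an even number $M$ of flat, equally spaced twin boundaries has
energy $hE_{1D}(M)$, where
\begin{equation}\label{E1D}
E_{1D}(M)=\e LM+\frac{8h}{\pi^2}\sum_{j\ge1\ \rm odd}\frac1{j^2}\,m\Big(\frac{\pi jM}{h}\Big),
\qquad m(\kk)=\frac{\beta}{\kk\,(1+\beta\coth\kk L)} .
\end{equation}
We put
$$E_*=\min\{E_{1D}(M):M=2,4,\dots\},\qquad \ell_0=(\e L/\beta)^{1/2}.$$

\stat{Theorem 1.}{There are constants $c_*,C_*>0$, depending only on $W_A$, $W_M$ and $\gamma$,
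with the following property. Let $\beta\le c_*$, $\e\le L$ and $h\ge\ell_0$.

(a) If $\beta^3L\le c_*\e$, then $\min\EE=hE_*$. The minimizers are exactly the configurations
\begin{equation}\label{lam}
\chi={\rm sign}\sin\frac{\pi M^*(y-y_0)}h,\qquad u=U(x,y)\,\ez+u_0,
\end{equation}
and those obtained from them by exchanging $y$ and $z$. Here $y_0\in\R$, $u_0\in\R^3$, $M^*$ is
an even integer with $E_{1D}(M^*)=E_*$, and $U$ minimizes (\ref{anti}) for this $\chi$.

(b) If $\beta^3L\ge C_*\e$, no configuration with $\chi$ independent of $x$ is a minimizer.}

\noindent{\bf Remarks.}
(1) The constants do not depend on $h$, and no commensurability of $h$ is assumed. The twin
width $h/M^*$ lies between $\ell_0/6$ and $20\ell_0$. By (\ref{psi}) below, it is asymptotic to
$c_0^{-1/2}\ell_0$ as $\beta\to0$ and $h/\ell_0\to\infty$, where $c_0=7\zeta(3)/\pi^3$. This is the
square root law.

(2) Part (a) also holds for a plate of thickness $2L$ with austenite on both sides, the
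minimal energy being $2hE_*$. Indeed, Theorem 1 applies to each half, the even extension of
(\ref{lam}) attains both bounds, and different patterns in the two halves would create an
interface on the midplane.

(3) The theorem does not treat comparable moduli, nonlinear elasticity, or the oblique habit
planes with unequal volume fractions that occur in most shape-memory alloys. Nor does it locate
the transition between $c_*$ and $C_*$.

\medskip
A cubic-to-tetragonal transformation has a third variant, whose axis is normal to the film. We
give it the label $\chi=0$ and write $\varphi=1-\chi^2$ for its indicator. Measured from the mean
of the other two, its strain is a diagonal matrix $P_c$; before the rescaling of $x$ it is
${\rm diag}(1,-\frac12,-\frac12)$. For $\chi\in BV(\Omega_M;\{-1,0,1\})$ let
\begin{equation}\label{E3}
\EE_3(u,\chi)=\beta\int_{\Omega_A}W_A(e(u))
+\int_{\Omega_M}\big[W_M(e(u)-\chi P-\varphi P_c)+\lambda\varphi\big]
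+\e\int_{J_\chi}\gamma(\nu)\,d\mathcal H^2 .
\end{equation}
The term $\lambda\varphi$ accounts for the misfit between film and substrate. A uniform misfit
stress $\Sigma={\rm diag}(0,\Sigma_{yy},\Sigma_{zz})$ adds $2\Sigma:(e(u)-\chi P-\varphi P_c)$ and a
constant to the energy density. Since $\Sigma:P=0$ and $\int_{\Omega_M}\Sigma:e(u)=0$, this gives
(\ref{E3}) with $\lambda=-2\Sigma:P_c=\Sigma_{yy}+\Sigma_{zz}$. Thus $\lambda>0$ means tension.

\stat{Theorem 2.}{For every $\lambda>0$ and every diagonal $P_c$, if $c_*$ is small enough
(depending also on $\lambda$ and $P_c$), then under the assumptions of Theorem 1(a) the
minimizers of $\EE_3$ are exactly those described in Theorem 1(a).}

The proof has three steps. In Section \ref{s1} we treat one-dimensional profiles and bound
their excess energy from below by two explicit defects. In Section \ref{s2} we use these
defects to bound the energy of a two-dimensional section. In Section \ref{s3} we show that
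the three-dimensional energy dominates an average over sections, and we deduce both theorems.
Some estimates on Fourier multipliers are collected in the Appendix.

From now on we measure lengths in units of $\ell_0$, so that
$$\e L=\beta,\qquad h\ge1,\qquad \beta^3L/\e=(\beta L)^2 .$$
We set $\delta=\beta(1+1/L)$. The assumption $\e\le L$ gives $\beta/L\le\sqrt\beta$, so that
$\delta\le2\sqrt{c_*}$, and we always assume that $\delta$ is sufficiently small. The letters $c,C$
denote positive constants independent of $\beta,\e,L,h$. Fourier coefficients on $\T$ and $\T^2$
refer to the orthonormal exponentials. For a function on $\R$ we write
$\hat K(\kk)=\int K(t)e^{-i\kk t}dt$. Finally, $\jk=(1+\kk^2)^{1/2}$.

\section{Proof of the main result: first step}\label{s1}

\subsection{Antiplane shear}

For $\kk>0$ and $f\in L^2((0,L);\mathbb C)$ define
\begin{align}
T_\kk(f)&=\min_{w\in H^1(0,L)}\int_0^L\big(|w-f|^2+\kk^{-2}|w'|^2\big),\label{T}\\
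G_\kk(f)&=\min_{w\in H^1(0,L)}\Big\{\int_0^L\big(|w-f|^2+\kk^{-2}|w'|^2\big)
+\frac\beta\kk|w(0)|^2\Big\}.\label{G}
\end{align}
Both are nonnegative quadratic forms, bounded by $\|f\|_2^2$ and nonincreasing in $\kk$.
Moreover $T_\kk(f)=0$ if and only if $f$ is constant. For $w\in H^1(-\infty,0)$ we have
\begin{equation}\label{half}
\int_{-\infty}^0\big(\mu|w|^2+\mu^{-1}\kk^{-2}|w'|^2\big)\ge\frac{|w(0)|^2}\kk ,
\end{equation}
with equality for $w=w(0)e^{\mu\kk x}$. Hence $G_\kk(f)$ is the least contribution of the
frequency $\pm\kk$ to (\ref{anti}), with $f$ and $w$ the Fourier coefficients of $\chi$ and $U_y$.

The minimizer $w_f$ of (\ref{T}) solves $w-\kk^{-2}w''=f$ with Neumann conditions, so
$$w_f(0)=\int_0^L\omega_\kk f,\qquad
\omega_\kk(x)=\frac{\kk\cosh\kk(L-x)}{\sinh\kk L},\qquad\int_0^L\omega_\kk=1 .$$
Changing $w(0)$ from $w_f(0)$ to $w_f(0)+b$ raises the minimum in (\ref{T}) by
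$\kk^{-1}\tanh(\kk L)|b|^2$. Optimizing in $b$ gives
\begin{equation}\label{GT}
G_\kk(f)=T_\kk(f)+m(\kk)\Big|\int_0^L\omega_\kk f\Big|^2 .
\end{equation}
For constant $f$ this is $m(\kk)|f|^2$, and (\ref{E1D}) follows from the Fourier series of a
square wave. In particular, the configurations (\ref{lam}) have energy $hE_*$.

We next move the square in (\ref{GT}) inside the integral. Since $\omega_\kk\le\kk+1/L$ and
$\int_0^L x\,\omega_\kk\le1/\kk$, the variance of $f$ satisfies
$$\int_0^L\omega_\kk|f-w_f(0)|^2\le2\Big(\kk+\frac1L\Big)\|f-w_f\|_2^2+\frac2\kk\|w_f'\|_2^2
\le2\Big(\kk+\frac1L\Big)T_\kk(f).$$
As $m(\kk)\le\beta/\kk$ and $\delta$ is small, we obtain
\begin{equation}\label{Jensen}
G_\kk(f)\ge\frac12T_\kk(f)+m(\kk)\int_0^L\omega_\kk|f|^2\qquad\text{for }\kk\ge\frac1{60}.
\end{equation}

It will be important to lower $m$ at small frequencies. We fix a smooth even function
$\kk\mapsto\bk$ on $\R$, nondecreasing in $|\kk|$, such that $\bk\ge\max\{|\kk|,\frac1{60}\}$
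and $\bk=|\kk|$ for $|\kk|\ge\frac1{30}$. We put
\begin{equation}\label{sigma}
\bar m(\kk)=m(\bk),\qquad\sigma(\kk,x)=m(\bk)\,\omega_{\bk}(x).
\end{equation}

\subsection{One-dimensional profiles}

A {\it profile} is a function $v:\T\to\{\pm1\}$ with a finite number $N=N(v)$ of jumps. Its
{\it gaps} are the intervals between consecutive jumps, and their lengths are
$\ell_1,\dots,\ell_N$. For a bounded even function $g$ let
$F_g(v)=\sum_\kk g(\kk)|\hat v(\kk)|^2$, where $\kk\in\frac{2\pi}h\Z$. We define the energy and the
excess of $v$ by
$$H(v)=F_{\bar m}(v)+\beta N(v),\qquad X(v)=\beta^{-1}\big(H(v)-E_*\big).$$
For $\ell>0$ the two defects are
$$S_\ell(v)=\sum_i(\ell-\ell_i)_+^3,\qquad
A_\ell(v)=\sum_\kk\frac{\cos^2(\kk\ell/2)}{\jk^2}|\hat v(\kk)|^2 .$$
The first detects short gaps, and the second the failure of $v(y+\ell)=-v(y)$.

Let $\psi(\ell)=\frac8{\pi^2}\sum_{j\ge1\ \rm odd}j^{-2}m(\pi j/\ell)$, so that
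$E_{1D}(M)=\beta M+h\psi(h/M)$. Since $\coth s\le1+1/s$,
\begin{equation}\label{psi}
(1-7\delta)\,c_0\beta\ell\le\psi(\ell)\le c_0\beta\ell\quad\text{for }\ell\le20,
\qquad c_0=\frac{7\zeta(3)}{\pi^3}=0.271\dots
\end{equation}
In particular $\psi(20)\ge5\beta$. Choosing an even $M$ with $h/M\in[\frac12,2]$ gives
$E_*\le3\beta h$.

\stat{Lemma 1.}{For each $\ell\in[\frac16,20]$ there is $b_\ell\in[0,C\beta]$ such that every
profile satisfies
\begin{equation}\label{L1}
H(v)\ge\beta N+h\psi(\ell)+b_\ell\Big(\frac h\ell-N\Big)+c\beta\big(S_\ell(v)+A_\ell(v)\big).
\end{equation}
Moreover $X(v)\ge0$. If $X(v)<h$, then $\ell=h/N\in[\frac16,20]$ and
\begin{equation}\label{L1b}
S_\ell(v)+A_\ell(v)\le CX(v).
\end{equation}
If $X(v)=0$, then the jumps of $v$ are equally spaced and $E_{1D}(N)=E_*$.}

\pf{Lemma 1} The function $\kk m(\kk)$ is bounded and analytic in ${\rm Re}\,\kk>0$. The Poisson
formula for its real part gives
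$$m(\kk)=\int_0^\infty\frac{\rho(\alpha)\,d\alpha}{\kk^2+\alpha^2},\qquad
\rho(\alpha)=\frac{2\beta/\pi}{1+\beta^2\cot^2\alpha L}.$$
In particular $m$ is decreasing in $|\kk|$. We have $\rho\ge\beta/\pi$ on at least half of $[1,2]$.
Indeed, if $L\le\frac12$, then $\beta|\cot\alpha L|\le\beta/L\le1$ on all of $[1,2]$. If
$L>\frac12$, the inequality $\beta|\cot\alpha L|\le1$ can fail only within distance $\beta/L$ of
$\frac\pi L\Z$, and hence on a subset of $[1,2]$ of measure at most $C\beta$.

Following \cite{R1}, consider
$$k_\alpha(t)=\frac{\sinh\big(\alpha(\ell-|t|)_+\big)}{4\alpha\cosh^2(\alpha\ell/2)},\qquad
\hat k_\alpha(\kk)=\frac1{\kk^2+\alpha^2}\Big(1-\frac{\cos^2(\kk\ell/2)}{\cosh^2(\alpha\ell/2)}\Big).$$
The second formula follows by applying $\alpha^2-\partial_t^2$ to the first. Let
$K_\ell=\int_0^\infty k_\alpha\,\rho(\alpha)d\alpha$. This function is supported in $[-\ell,\ell]$, and
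\begin{equation}\label{Kl}
K_\ell(t)\ge c\beta(\ell-|t|)_+,\qquad
m(\kk)-\hat K_\ell(\kk)\ge c\beta\,\frac{\cos^2(\kk\ell/2)}{\jk^2}.
\end{equation}
Also $\hat K_\ell=m$ at the odd multiples of $\pi/\ell$. Furthermore,
$$a_\ell:=\int K_\ell\le\frac{2\beta}\pi\int_0^\infty\frac{\tanh^2(\alpha\ell/2)}{\alpha^2}d\alpha
\le\frac{2\beta\ell}\pi<13\beta,\qquad b_\ell:=2\int|t|K_\ell\le C\beta .$$
For $|\kk|\le\frac1{30}$ we have $\bar m(\kk)\ge m(\frac1{30})\ge15\beta$, whereas
$\hat K_\ell\le a_\ell$. Thus the second inequality in (\ref{Kl}) remains true for $\bar m$, and
\begin{equation}\label{spec}
F_{\bar m}(v)\ge F_{\hat K_\ell}(v)+c\beta A_\ell(v).
\end{equation}

Let $t>0$. If $v(y)\ne v(y+t)$, the interval $(y,y+t)$ contains a jump. Whenever it contains a
jump, the number of jumps in it exceeds the number of gaps contained in it by one. Integrating
in $y$ gives $|\{y\in\T:v(y)\ne v(y+t)\}|\le Nt-\sum_i(t-\ell_i)_+$, that is,
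$$\int_\T v(y)v(y+t)\,dy\ge h-2Nt+2\sum_i(t-\ell_i)_+ .$$
Integrating against $K_\ell$, we find
\begin{equation}\label{geo}
F_{\hat K_\ell}(v)\ge a_\ell h-b_\ell N+c\beta S_\ell(v).
\end{equation}
For a square wave with gaps $\ell$, on a circle of length $2\ell$, the preceding inequality is
an equality for $t\le\ell$, and $F_{\hat K_\ell}=F_m$. Hence $a_\ell-b_\ell/\ell=\psi(\ell)$. Now
(\ref{L1}) follows from (\ref{spec}) and (\ref{geo}).

If $N\ge6h$, then $H\ge6\beta h$. If $N\le h/20$, then (\ref{L1}) with $\ell=20$ gives
$H\ge5\beta h$. In both cases $X\ge2h$. Otherwise we take $\ell=h/N$ and get
$H\ge E_{1D}(N)+c\beta(S_\ell+A_\ell)$. This proves the remaining statements, since
$S_{h/N}(v)=0$ forces all gaps to be equal. \qed

A square wave with $M^*$ jumps has $H\le E_{1D}(M^*)$, because $\bar m\le m$. Therefore it has
$X=0$, and $h/M^*\in[\frac16,20]$.

\section{Proof of the main result: second step}\label{s2}

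A {\it section} is a measurable function $\chi:(0,L)\times\T\to\{\pm1\}$ such that
$v_x=\chi(x,\cdot)$ is a profile for almost every $x$, with $\int_0^LN(v_x)dx<\infty$. For any
$\chi\in L^2((0,L)\times\T)$ we define the nonnegative quadratic forms
$$\BB(\chi)=\sum_\kk\int_0^L\sigma(\kk,x)|\hat\chi(x,\kk)|^2dx,\qquad
\TT(\chi)=\sum_\kk T_{\bk}\big(\hat\chi(\cdot,\kk)\big).$$
The aim of this section is the following bound.

\stat{Proposition 1.}{Every section satisfies
\begin{equation}\label{P1}
\BB(\chi)+\e\int_0^LN(v_x)\,dx\ge E_*+\frac\beta{2L}\int_0^LX(v_x)\,dx-C\beta(1+L)\,\TT(\chi).
\end{equation}}

The difficulty is that $\BB$ gives most weight to the profiles near $x=0$, whereas the surface
energy weighs all profiles equally. To transfer one weight to the other we must compare
profiles at different depths, with an error that vanishes to second order at the optimal
laminates.

\subsection{Comparison of two profiles}

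Let $r>0$. A smooth real even function $g$ on $\R$ is called {\it $r$-admissible} if
\begin{equation}\label{adm}
|g^{(j)}(\kk)|\le C_j\min\{r,\jk^{-1}\}\,\jk^{-j}\qquad\text{for all }j\ge0,
\end{equation}
where $C_j$ is a sequence of universal constants, fixed in Lemma A.1. For $f$ on $\T$ we set
$$\|f\|_r^2=\sum_\kk\min\{r,\jk^{-1}\}^2|\hat f(\kk)|^2,\qquad
\|f\|_{H^{-1}}^2=\sum_\kk\jk^{-2}|\hat f(\kk)|^2 .$$

\stat{Lemma 2.}{If $g$ is $r$-admissible and $v,\tl$ are profiles, then
\begin{equation}\label{L2}
|F_g(v)-F_g(\tl)|\le C\big(X(v)+X(\tl)+\|v-\tl\|_{H^{-1}}^2\big)^{1/2}\,\|v-\tl\|_r .
\end{equation}}

\pf{Lemma 2} Write $Y=X(v)+X(\tl)+\|v-\tl\|_{H^{-1}}^2$. By the Cauchy--Schwarz inequality, the
left side of (\ref{L2}) is at most $C\sqrt h\,\|v-\tl\|_r$. We may therefore assume that
$X(v),X(\tl)<h$. Let $N=N(v)$ and $\tilde N=N(\tl)$. By symmetry we may assume $N\ge\tilde N$,
and we put $\ell=h/N\in[\frac16,20]$. A gap of $v$ or $\tl$ is called {\it short} if its length
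is less than $0.9\,\ell$. Since $\ell\le h/\tilde N$, (\ref{L1b}) shows that there are at most $CY$
short gaps.

\medskip\noindent{\it Matching the jumps.}
Regard $v$ and $\tl$ as periodic functions on $\R$. Consider the maximal intervals $J$ on which
$v-\tl$ is a nonzero constant; both profiles are constant on such an interval. We call $J$
{\it regular} if
\begin{itemize}
\item[(i)] $|J|\le\ell/10$;
\item[(ii)] one endpoint is a jump of $v$ only, and the other is a jump of $\tl$ only;
\item[(iii)] neither profile has a further jump at distance less than $0.8\,\ell$ from $J$.
\end{itemize}
In the neighborhood of a regular interval described in (iii), we have $v=\tl$ outside $J$, and
$v+\tl$ is odd about the midpoint of $J$. Let $Z\subset\T$ be the union of the closures of the
intervals that are not regular, and let $Z^+=\{y:{\rm dist}(y,Z)\le2\ell\}$. We claim that
\begin{equation}\label{Z}
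|Z^+|\le CY,\qquad|N-\tilde N|\le CY .
\end{equation}

Write $v-\tl=f_0+f_1'$ with $\|f_0\|_2^2+\|f_1\|_2^2=\|v-\tl\|^2_{H^{-1}}$. Let $y\in Z$ lie in the
closure of the nonregular interval $J$, and let $I_y=(y-2\ell,y+2\ell)$. If $|J|>\ell/10$, we test
$v-\tl$ with a bump function supported in a subinterval of $J\cap I_y$ of length $\ell/10$, and
obtain $\int_{I_y}(f_0^2+f_1^2)\ge c$. If $|J|\le\ell/10$, then $I_y$ meets a short gap.
Otherwise the endpoints of $J$ could not be jumps of the same profile, which gives (ii), and
the gaps adjacent to these two jumps would have length at least $0.9\,\ell$, which gives (iii).

Now take a maximal $\ell$-separated subset of $Z$. The corresponding intervals $I_y$ have
bounded overlap, and each short gap meets a bounded number of them. Hence the subset has at
most $CY$ points, which proves the first bound in (\ref{Z}).

Common jumps of $v$ and $\tl$ do not contribute to $N-\tilde N$, and neither do the two endpoints
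of a regular interval. All other jumps lie in $Z$. A jump of $v$ in $Z$ is followed either by a
short gap or by a jump-free interval of length $0.9\,\ell$ contained in $Z^+$. So there are at most
$CY$ such jumps, and the same holds for $\tl$. This proves the second bound.

As a consequence, both profiles are almost antiperiodic with the same $\ell$. Indeed,
(\ref{L1}) for $\tl$ reads
$H(\tl)\ge E_{1D}(N)+(\beta-b_\ell)(\tilde N-N)+c\beta A_\ell(\tl)$. Together with (\ref{Z}) and
(\ref{L1b}), this gives
\begin{equation}\label{AA}
A_\ell(v)+A_\ell(\tl)\le CY .
\end{equation}

\noindent{\it Splitting the multiplier.}
By Lemma A.2 we can write $g=\hat K+R$, where $K\in L^1(\R)$ is real, even and supported in
$[-\frac34\ell,\frac34\ell]$, and
\begin{equation}\label{fold}
|\hat K(\kk)|\le C\min\{r,\jk^{-1}\},\qquad
|R(\kk)|\le C\min\{r,1\}\,\frac{|\cos(\kk\ell/2)|}{\jk^2}.
\end{equation}
By the Cauchy--Schwarz inequality and (\ref{AA}),
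$|F_R(v)-F_R(\tl)|\le C\sqrt Y\,\|v-\tl\|_r$. For the other part we write
$$F_{\hat K}(v)-F_{\hat K}(\tl)=\int_\T\big(K*(v+\tl)\big)\,(v-\tl).$$
On a regular interval, $v-\tl$ is constant and $K*(v+\tl)$ is odd about the midpoint. Thus regular
intervals contribute exactly zero. The cutoff $\xi=(1-2\,{\rm dist}(\cdot,Z)/\ell)_+$ equals $1$ on
$Z$ and vanishes on all regular intervals (we put $\xi=0$ if $Z$ is empty). Hence
$$F_{\hat K}(v)-F_{\hat K}(\tl)=\int_\T\phi\,(v-\tl),\qquad
\phi=\xi\,K*\big(\mathbf 1_{Z^+}(v+\tl)\big).$$
By (\ref{fold}) and (\ref{Z}), $r^{-2}\|\phi\|_2^2+\|\phi\|_{H^1}^2\le C|Z^+|\le CY$. The last
integral is therefore at most $C\sqrt Y\,\|v-\tl\|_r$ in absolute value. \qed

\subsection{The lower bound for a section}

\pf{Proposition 1} Let $q(\kk,x)=\sigma(\kk,x)-\bar m(\kk)/L$, so that $\int_0^Lq\,dx=0$. Since
$\e=\beta/L$,
\begin{equation}\label{Delta}
\BB(\chi)+\e\int_0^LN(v_x)\,dx=E_*+\frac\beta L\int_0^LX(v_x)\,dx+\Delta,\qquad
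\Delta=\int_0^LF_{q(\cdot,x)}(v_x)\,dx .
\end{equation}
For $j\ge0$ let $r_j=2^{-j-1}L$ and $I_j=(r_j,2r_j]$. Define
$$g^x=\beta^{-1}r_j\,q(\cdot,x)\quad(x\in I_j),\qquad g_j=\beta^{-1}\int_0^{2r_j}q(\cdot,x)\,dx .$$
By Lemma A.1 these functions are $r_j$-admissible. We have $g_0=0$ and
$\int_{I_j}q\,dx=\beta(g_j-g_{j+1})$. For any points $x_j\in I_j$, summation by parts gives
\begin{equation}\label{tele}
\frac\Delta\beta=\sum_{j\ge0}\frac1{r_j}\int_{I_j}\big[F_{g^x}(v_x)-F_{g^x}(v_{x_j})\big]dx
+\sum_{j\ge1}\big[F_{g_j}(v_{x_j})-F_{g_j}(v_{x_{j-1}})\big].
\end{equation}
The series converge absolutely, since their terms are bounded by $Cr_jh$.

Let $w(x,y)$ be the function whose Fourier coefficients in $y$ are the minimizers in
$T_{\bk}(\hat\chi(\cdot,\kk))$. Put $d_0(x)=\|v_x-w(x,\cdot)\|_2$ and
$d_1(x)=\|\partial_xw(x,\cdot)\|_{H^{-1}}$. As $\bk\le\jk$,
$$\int_0^L(d_0^2+d_1^2)\le\TT(\chi).$$
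Let $I_j^*=I_j\cup I_{j-1}$, with $I_0^*=I_0$. For $x,x'\in I_j^*$ outside a null set, put
$d=d_0(x)+d_0(x')+r_j^{-1}\int_{I_j^*}d_1$. Passing from $v_x$ to $v_{x'}$ through $w$, we get
$$\|v_x-v_{x'}\|_{r_j}\le r_jd,\qquad\|v_x-v_{x'}\|_{H^{-1}}\le(1+L)\,d .$$
For $\tau\in(0,1)$ define
$$\Phi(x)=\frac\tau LX(v_x)+\frac{1+L}\tau\big(d_0(x)^2+d_1(x)^2\big).$$
For every $r_j$-admissible $g$, Lemma 2 and Young's inequality now yield
\begin{align*}
|F_g(v_x)-F_g(v_{x'})|&\le Cr_j\Big[\big(X(v_x)+X(v_{x'})\big)^{1/2}d+(1+L)d^2\Big]\\
&\le C\Big[r_j\Phi(x)+r_j\Phi(x')+\int_{I_j^*}\Phi\Big],
\end{align*}
with $C$ independent of $\tau$. Choose $x_j\in I_j$, outside the null set, such that
$r_j\Phi(x_j)\le\int_{I_j}\Phi$. Then (\ref{tele}) gives
$$|\Delta|\le C\beta\int_0^L\Phi\le\frac{C\tau\beta}L\int_0^LX(v_x)\,dx
+\frac{C\beta(1+L)}\tau\,\TT(\chi).$$
We fix $\tau$ with $C\tau\le\frac12$ and insert this in (\ref{Delta}). \qed

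\section{Periodicity of the minimizers: the three-dimensional problem}\label{s3}

\subsection{A bound for a single Fourier mode}

Expand $u$ and $\chi$ in Fourier series in $(y,z)$, with frequencies
$k=(k_y,k_z)\in(\frac{2\pi}h\Z)^2$, and extend $W_A,W_M$ to Hermitian forms. The elastic energy is
$\sum_k\EE_k$, where
$$\EE_k=\beta\int_{-\infty}^0W_A(\hat e)\,dx+\int_0^LW_M(\hat e-fP)\,dx .$$
Here $f=\hat\chi(\cdot,k)$, and $\hat e$ is the Fourier coefficient of $e(u)$. Let
$$\kk_\pm=k_y\pm k_z,\qquad\vartheta=\vartheta(k)=\frac{|k_yk_z|}{|k|^2},\qquad\vartheta(0)=0 .$$
The numbers $\kk_\pm$ are the frequencies seen along the two diagonals. The next lemma holds for
every $\chi\in L^2(\Omega_M)$.

\stat{Lemma 3.}{There is $c_1>0$ such that, for all $k$,
\begin{equation}\label{L3}
\EE_k\ge\frac12\sum_\pm\Big[\int_0^L\sigma(\kk_\pm,x)|f|^2dx+c_1T_{\bk_\pm}(f)\Big]
+c_1\vartheta^2\|f\|_2^2 .
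\end{equation}}

\pf{Lemma 3} Suppose first that $k\ne0$. Let $\nv=(0,k_y,k_z)/|k|$ and $\tv=(0,-k_z,k_y)/|k|$, and
let $\theta=n_y^2-n_z^2$, so that $\theta^2=1-4\vartheta^2$. For a symmetric matrix $e$ write
$e(\mathbf a,\mathbf b)=\mathbf a\cdot e\,\mathbf b$. We claim that
\begin{equation}\label{alg}
W_A(e)\ge\frac{\mu|2e(\nv,\tv)|^2+\mu^{-1}|2e(\ex,\tv)|^2}{1+C\vartheta^2}+c\,|e(\tv,\tv)|^2,
\end{equation}
and that the same holds for $W_M$ with $\mu=1$. Indeed,
$$2e(\nv,\tv)=2\theta e_{yz}+2n_yn_z(e_{zz}-e_{yy}),\qquad
e(\tv,\tv)=n_z^2e_{yy}+n_y^2e_{zz}-2n_yn_ze_{yz}.$$
With $V=\mu|2e_{yz}|^2+\frac12Q_A$, these identities give
$$\mu|2e(\nv,\tv)|^2\le(1+C\vartheta^2)V,\qquad c|e(\tv,\tv)|^2\le\tfrac12Q_A+\vartheta^2V .$$
Since also $|e(\ex,\tv)|^2\le|e_{xy}|^2+|e_{xz}|^2$ and $\vartheta\le\frac12$, (\ref{alg}) follows.

Put $w=i|k|\,\hat u(\cdot,k)\cdot\tv$. The mode is constant in the direction $\tv$, so
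$$2\hat e(\nv,\tv)=w,\qquad|2\hat e(\ex,\tv)|=|w'|/|k|,\qquad\hat e(\tv,\tv)=0 .$$
On the other hand $2P(\nv,\tv)=\theta$, $P(\ex,\tv)=0$ and $|P(\tv,\tv)|=\vartheta$. By (\ref{alg}),
(\ref{half}) and (\ref{G}),
$$\EE_k\ge(1+C\vartheta^2)^{-1}G_{|k|}(\theta f)+c\vartheta^2\|f\|_2^2 .$$
Let $\kk=|k|$. Using $G_\kk\ge G_{\bk}$ and (\ref{Jensen}), we arrive at
\begin{equation}\label{mode}
\EE_k\ge(1-C\vartheta^2)_+\Big[\int_0^L\sigma(\kk,x)|f|^2dx+\frac12T_{\bk}(f)\Big]
+c\vartheta^2\|f\|_2^2 .
\end{equation}
This also holds for $k=0$. In that case $\hat e_{yz}=0$, so $\EE_0\ge\|f\|_2^2\ge G_{\bk}(f)$.

It remains to replace $\kk$ by $\kk_\pm$; there is nothing to do if $k=0$. By Lemma A.1, $\sigma$
and its first two derivatives with respect to $\log|\kk|$ are bounded by $C\delta$. The two numbers
$\log|\kk_\pm|$ equal $\log\kk+\frac12\log(1\pm2\vartheta)$, in some order. Taylor's formula gives,
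for $\vartheta\le\frac14$,
$$\frac12\sum_\pm\sigma(\kk_\pm,x)\le(1-C\vartheta^2)_+\,\sigma(\kk,x)+C'\delta\vartheta^2 .$$
For $\vartheta>\frac14$ this follows from $\sigma\le C\delta$. As $\delta$ is small, the error is
absorbed by half of the last term of (\ref{mode}).

If $\vartheta$ is below a small constant, then $(1-C\vartheta^2)_+\ge\frac12$ and $\bk_\pm$ is
comparable to $\bk$, so that $T_{\bk_\pm}(f)\le CT_{\bk}(f)$. Otherwise
$T_{\bk_\pm}(f)\le\|f\|_2^2\le C\vartheta^2\|f\|_2^2$. In both cases (\ref{L3}) follows. \qed

\subsection{Diagonal sections and the proof of Theorem 1(a)}

For $z_0\in\T$ define
$$\chi^\pm_{z_0}(x,s)=\chi(x,s,z_0\pm s),\qquad(x,s)\in(0,L)\times\T .$$
The coefficient of $\chi^\pm_{z_0}$ at frequency $\kk$ is
$h^{-1/2}\sum_{k:\,\kk_\pm=\kk}\hat\chi(x,k)e^{ik_zz_0}$. Parseval's identity in $z_0$ gives
\begin{align*}
\int_\T\BB(\chi^\pm_{z_0})\,dz_0&=\sum_k\int_0^L\sigma(\kk_\pm,x)|\hat\chi(x,k)|^2dx,\\
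\int_\T\TT(\chi^\pm_{z_0})\,dz_0&=\sum_kT_{\bk_\pm}\big(\hat\chi(\cdot,k)\big).
\end{align*}
By the slicing theory of $BV$ functions \cite[Section 3.11]{AFP}, almost every $\chi^\pm_{z_0}$ is a
section, and
$$\int_\T\int_0^LN\big(\chi^\pm_{z_0}(x,\cdot)\big)\,dx\,dz_0
=\int_{J_\chi}|\nu_y\pm\nu_z|\,d\mathcal H^2 .$$
By (\ref{gamma}), $\frac12\sum_\pm|\nu_y\pm\nu_z|=\max\{|\nu_y|,|\nu_z|\}\le\gamma(\nu)$. Summing
(\ref{L3}) over $k$, we therefore obtain
\begin{equation}\label{slices}
\begin{aligned}
\EE(u,\chi)\ge{}&\frac12\sum_\pm\int_\T\Big[\BB(\chi^\pm_{z_0})+c_1\TT(\chi^\pm_{z_0})
+\e\int_0^LN\big(\chi^\pm_{z_0}(x,\cdot)\big)dx\Big]dz_0\\
&+c_1\sum_k\vartheta(k)^2\|\hat\chi(\cdot,k)\|_2^2 .
\end{aligned}
\end{equation}

So far we have only used that $\delta$ is small. Under the assumptions of Theorem 1(a) we also
have $\beta(1+L)\le c_*+\sqrt{c_*}$. For small $c_*$, Proposition 1 then gives
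\begin{equation}\label{final}
\begin{aligned}
\EE(u,\chi)-hE_*\ge{}&\frac14\sum_\pm\int_\T\Big[c_1\TT(\chi^\pm_{z_0})
+\frac\beta L\int_0^LX\big(\chi^\pm_{z_0}(x,\cdot)\big)dx\Big]dz_0\\
&+c_1\sum_k\vartheta(k)^2\|\hat\chi(\cdot,k)\|_2^2 .
\end{aligned}
\end{equation}
The right side is nonnegative, and the laminates (\ref{lam}) have energy $hE_*$. Hence
$\min\EE=hE_*$, and for a minimizer all three terms in (\ref{final}) vanish.

The vanishing of $\TT$ shows that $\chi$ is independent of $x$. The vanishing of the last term
shows that $\hat\chi$ is supported on the two axes, that is, $\chi=f_1(y)+f_2(z)$. A sum of two
nonconstant functions of independent variables takes at least three values, so $\chi$ depends on
only one of $y$ and $z$. Finally $X=0$, so by Lemma 1 the twin boundaries are equally spaced and
their number minimizes $E_{1D}$.

For fixed $\chi$ the energy is strictly convex in $e(u)$, and a periodic displacement with zero
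strain is constant. Therefore $u$ is the displacement in (\ref{lam}), or its image under the
exchange of $y$ and $z$. \qed

\subsection{Thick plates: the proof of Theorem 1(b)}

If a section is independent of $x$, with profile $v$, then $\BB(\chi)+\e LN(v)=H(v)\ge E_*$.
By (\ref{slices}), every configuration with $\chi$ independent of $x$ has energy at least $hE_*$.
It suffices to exhibit a configuration with lower energy. We use a single step of branching, in
the spirit of \cite{KM92}.

Let $\ell=h/M^*\in[\frac16,20]$, let $\tau\in(0,1)$, and let $s(x)=\frac\ell3(1-x/(\tau L))_+$. For
$0\le x\le L$ and $|y|\le\ell/2$ define
$$U(x,y)=\begin{cases}-y,&|y|\le s(x)/2,\\ y-s(x)\,{\rm sign}\,y,&|y|>s(x)/2,\end{cases}$$
and extend $U$ by $U(x,y+\ell)=-U(x,y)$. Put $\chi=U_y$ and $u=U\ez$, where $U$ is extended to $x<0$
so as to minimize the first term of (\ref{anti}).

We estimate the energy per unit area. The trace $U(0,\cdot)$ is a sawtooth whose corners have
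spacing $\ell/3$, so the austenite contributes $c_0\beta\ell/3$. Since $|U_x|\le\ell/(3\tau L)$ and
$U_x=0$ for $x>\tau L$, the martensite contributes at most $C/(\tau L)$. The flat interfaces
contribute $\beta/\ell$, and the new ones at most $C\e(\tau L+1)=C\beta(\tau+1/L)$. On the other hand,
(\ref{psi}) gives $E_*/h\ge\beta/\ell+\frac23c_0\beta\ell$. Hence
$$\frac{\EE(u,\chi)-hE_*}{\beta h^2}\le-\frac{c_0\ell}3
+C\Big(\tau+\frac1L+\frac1{\tau\beta L}\Big).$$
This is negative if $\tau$ is a small constant and $\beta L\ge\sqrt{C_*}$ with $C_*$ large. \qed

\subsection{The third variant: the proof of Theorem 2}

In this subsection the constants may depend on $\lambda$ and $P_c$. We identify diagonal matrices
with vectors in $\R^3$. Choose $\theta_0\in(0,\frac12]$ with $4\theta_0Q_M(P_c)\le\lambda$. For every
$D\in\R^3$ and $\varphi\in\{0,1\}$,
$$Q_M(D-\varphi P_c)+\lambda\varphi\ge\theta_0Q_M(D)+\tfrac12\lambda\varphi .$$
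Thus the bulk part of $\EE_3(u,\chi)$ is at least $\frac\lambda2\int\varphi$ plus the elastic energy in
(\ref{E}), with $\theta_0Q_M$ in place of $Q_M$. Lemma 3 applies to the latter, since it does not
require $\chi$ to be two-valued. We may assume $c_1\le\lambda/8$.

Put $\tilde\chi=\chi+\varphi$. This function takes the values $\pm1$, and
$J_{\tilde\chi}\subset J_\chi$. By Lemma A.1, the multiplier $\sigma(\cdot,x)$ maps $L^\infty(\T)$ to
itself with norm at most $C\delta$. Expanding the quadratic forms at $\chi=\tilde\chi-\varphi$, we find
that on each diagonal plane
$$\BB(\chi)\ge\BB(\tilde\chi)-C\delta\iint\varphi,\qquad
\TT(\chi)\ge\tfrac12\TT(\tilde\chi)-\iint\varphi .$$
We now sum (\ref{L3}) as in (\ref{slices}) and apply Proposition 1 to the sections of $\tilde\chi$.
If $c_*$ is small enough, the result is
$$\EE_3(u,\chi)\ge hE_*+\Big(\frac\lambda2-c_1-C\delta\Big)\int_{\Omega_M}\varphi
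\ge hE_*+\frac\lambda4\int_{\Omega_M}\varphi .$$
The laminates (\ref{lam}) have energy $hE_*$, so every minimizer has $\varphi=0$. On such
configurations $\EE_3=\EE$, and Theorem 1(a) concludes the proof. \qed

\appendix
\section{Estimates on Fourier multipliers}

\stat{Lemma A.1.}{(i) There are universal constants $C_j$ such that the functions $g^x$,
$x\in I_j$, and $g_j$ of Section \ref{s2} are $r_j$-admissible.

(ii) $|(\kk\partial_\kk)^j\sigma(\kk,x)|\le C\delta$ for $j=0,1,2$.

(iii) For $0<x<L$, $\sigma(\cdot,x)$ is the Fourier transform of a function whose $L^1(\R)$ norm is
at most $C\delta$.}

\pf{Lemma A.1} The functions $m(\kk)$ and $\omega_\kk(x)$ are analytic in ${\rm Re}\,\kk>0$. In the
sector $|\arg\kk|\le\pi/4$ we have
\begin{equation}\label{sector}
|m(\kk)|\le\frac\beta{|\kk|},\qquad
\Big|\omega_\kk(x)-\frac1L\Big|\le C\min\Big\{|\kk|,\frac1x\Big\},\qquad
\int_0^L|\omega_\kk|\le C .
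\end{equation}
The first bound follows from ${\rm Re}\coth\kk L>0$. The other two follow from
$L\omega_\kk=1+O(|\kk|^2L^2)$ if $|\kk|L\le1$, and from $|\omega_\kk(x)|\le C|\kk|e^{-x{\rm Re}\,\kk}$ if
$|\kk|L\ge1$.

By (\ref{sector}), each of $g^x$ and $g_j$ has the form $\Gamma(\bk)$, where $\Gamma$ is analytic and
$|\Gamma(\kk)|\le C\min\{r_j,|\kk|^{-1}\}$ in the sector. Likewise $\sigma(\kk,x)=\Gamma(\bk)$ with
$|\Gamma(\kk)|\le C\beta(1+1/(|\kk|L))$. Now (i) and (ii) follow from Cauchy's estimates on the disc
with center $\bk$ and radius $\bk/2$, since $\bk$ is comparable to $\jk$.

For (iii) we expand
$$\sigma(\kk,x)=\beta\sum_{j\ge0}\frac{(1-\beta)^j}{(1+\beta)^{j+1}}
\Big(e^{-(2jL+x)\bk}+e^{-(2jL+2L-x)\bk}\Big).$$
For $s>0$, the inverse Fourier transform of $e^{-s\bk}$ has $L^1$ norm at most $Ce^{-s/120}$. To
see this, recall that the $L^1$ norm of the inverse transform is controlled by the $H^1(\R)$ norm.
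For $s\ge1$, the $H^1$ norm of $e^{-s\bk}$ is at most $Cse^{-s/60}$. For $s\le1$, the function
$e^{-s\bk}-e^{-s|\kk|}$ is bounded in $H^1$, and $e^{-s|\kk|}$ is the transform of the Poisson
kernel. Summing over $j$ gives the bound $C\beta/(1-e^{-L/60})\le C\delta$. \qed

\stat{Lemma A.2.}{Let $g$ be $r$-admissible and $\ell\in[\frac16,20]$. Then $g=\hat K+R$, where
$K\in L^1(\R)$ is real, even and supported in $[-\frac34\ell,\frac34\ell]$, and (\ref{fold}) holds.}

\pf{Lemma A.2} Put $r'=\min\{r,1\}$, and let $K_0\in L^2(\R)$ be the inverse transform of $g$. By
(\ref{adm}), the $j$-th derivative of $\kk^ig$ has $L^1$ norm at most $C_{ij}r'$ for $j\ge i+2$.
Hence $K_0$ is smooth away from the origin, and
\begin{equation}\label{decay}
|K_0^{(i)}(t)|\le C_{ij}\,r'\,|t|^{-j}\qquad\text{for }|t|\ge\ell/4\text{ and all }i,j\ge0 .
\end{equation}
In particular $K_0\in L^1$. Let $\eta$ be the convolution of $\mathbf 1_{[-\ell/2,\ell/2]}$ with an
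even mollifier supported in $(-\ell/4,\ell/4)$. Then $\sum_j\eta(t+j\ell)=1$, $\eta=1$ on
$[-\ell/4,\ell/4]$, and $\eta$ is supported in $[-\frac34\ell,\frac34\ell]$. Define
$$K(t)=\eta(t)\sum_{j\in\Z}(-1)^jK_0(t+j\ell).$$
The difference
$$K_0-K=(1-\eta)K_0-\eta\sum_{j\ne0}(-1)^jK_0(\cdot+j\ell)$$
involves $K_0$ only at distance at least $\ell/4$ from the origin. By (\ref{decay}) it is a Schwartz
function, each seminorm of which is at most a constant times $r'$. Therefore $R=g-\hat K$ satisfies
$|R|+|R'|\le Cr'\jk^{-2}$. This gives the first bound in (\ref{fold}).

If $\kk$ is an odd multiple of $\pi/\ell$, then $e^{i\kk j\ell}=(-1)^j$, and
$$\hat K(\kk)=\sum_j\int\eta(t-j\ell)K_0(t)e^{-i\kk t}dt=g(\kk).$$
So $R$ vanishes at these points. The distance from any $\kk$ to the nearest of them is at most
$C|\cos(\kk\ell/2)|$, and the second bound in (\ref{fold}) follows from the bound on $R'$. \qed

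\end{document}
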